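\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\CC{{\bf C}}
\newcommand\RR{{\bf R}}
\newcommand\ZZ{{\bf Z}}
\newcommand\QQ{{\bf Q}}
\newcommand\GG{{\bf G}}
\newcommand\PP{{\bf P}}
\newcommand\cM{\mathcal{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Symmetric determinants and isogenies of cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an endomorphism of the space of symmetric $3\times3$ matrices, and let $g^*$ be its adjoint. We show that the cubic fourfolds $\det A=\det g(A)$ and $\det A=\det g^*(A)$, when smooth, are $2$-isogenous, and that every $2$-isogeny of a general cubic fourfold is of this form. This is an analogue of Richelot's construction for curves of genus $2$. It follows that the $20$-dimensional moduli space of $2$-isogenies is unirational. We also prove that the moduli space of $p$-isogenies is of general type for every prime $p\geq5$.
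\end{abstract}
\maketitle

\section{Introduction}
For a smooth complex cubic fourfold $F\subset\PP^5$, we write
$$T(F)=H^4(F,\ZZ)_{prim}.$$
This is an even lattice of rank $22$ and discriminant $3$, and its Hodge structure determines $F$ \cite{Vo}. The rational Hodge structure does not.

\begin{definition}
An isogeny from $F$ to $F'$ is a Hodge isometry $\phi:T(F)_\QQ\to T(F')_\QQ$. For a prime $p$, it is a $p$-isogeny if $T(F)\cap\phi^{-1}T(F')$ has index $p$ in $T(F)$.
\end{definition}

By \cite{BD}, isogenous cubics have varieties of lines with isometric rational Hodge structures on $H^2$. Ranestad and Voisin \cite{RV} examined a natural candidate for a hyperk\"ahler fourfold isogenous to the variety of lines of $F$, namely the variety of power sums $VSP(F,10)$. They proved that for very general $F$ the two Hodge structures are unrelated. Yet isogenous fourfolds do exist, since the period map has open image, and Markman \cite{Mar} has shown that the isogenies between them are algebraic. Both arguments are transcendental, and neither gives an equation for $F'$. We know of no earlier construction which produces, from a general cubic fourfold, a second cubic isogenous to it.

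For curves of genus $2$ the corresponding problem was solved by Richelot. One writes a binary sextic as a product of three quadrics, and replaces these by the dual basis (see \cite{BM}, and \cite{DL} for higher genus). We prove that cubic fourfolds admit a construction of the same kind.

Let $S$ be the $6$-dimensional space of symmetric $3\times3$ matrices. For $g\in{\rm End}(S)$, let $g^*$ be the adjoint of $g$ for the form $\tr(AB)$, and put
$$F_g=\{[A]\in\PP(S)\mid\det A=\det g(A)\}.$$

\begin{theorem}\label{main}
If $F_g$ and $F_{g^*}$ are smooth fourfolds, which is the case for general $g$, there is a $2$-isogeny
$$\phi_g:T(F_g)_\QQ\to T(F_{g^*})_\QQ,$$
canonical up to sign. For very general $g$ the two cubics are not isomorphic.
\end{theorem}

\begin{theorem}\label{all}
Let $F$ be a general cubic fourfold. Then $F$ is isomorphic to some $F_g$, so its equation is a sum of two symmetric $3\times3$ determinants of linear forms. Moreover, for every $2$-isogeny $\phi$ from $F$ to a cubic $F'$, there exist $g$ and isomorphisms $F\cong F_g$, $F'\cong F_{g^*}$ which identify $\phi$ with $\pm\phi_g$.
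\end{theorem}

\begin{corollary}\label{chain}
If $F$ is very general, every Hodge isometry $T(F)[1/2]\to T(F')[1/2]$ is, up to sign and isomorphisms, a composition of isogenies $\phi_g$.
\end{corollary}

For $p\neq3$, the $p$-isogenies are birationally parameterized by an irreducible finite cover $\cM(p)$ of the moduli space $\cM$ of cubic fourfolds (Section \ref{secmoduli}). It plays the role of the modular curve $X_0(p)$. The cover $\cM(2)\to\cM$ already has degree greater than two million.

\begin{theorem}\label{kod}
(i) The variety $\cM(2)$ is unirational.

(ii) For every prime $p\geq5$, the variety $\cM(p)$ is of general type.
\end{theorem}

Thus no formula depending on free parameters can describe the general $p$-isogeny for $p\geq5$. We leave open the case $p=3$.

Our construction has precedents for $K3$ surfaces. One may view $g$ as a form of bidegree $(2,2)$ on $\PP^2\times\PP^2$. The discriminants of the two conic bundle structures on this Verra threefold are the plane sextics $\det g(vv^t)=0$ and $\det g^*(vv^t)=0$. The associated double planes are isogenous $K3$ surfaces of degree $2$; see van Geemen \cite{vG} and Kapustka, Kapustka and Moschetti \cite{KKM}. When $t\to0$, the cubic $F_{tg}$ tends to the secant variety of the Veronese surface, which also underlies the comparison of cubics and sextics in \cite{RV}. The pencil of the $F_{tg}$ cuts the first of our two sextics on this surface. Comparing orthogonal linear sections of dual varieties is also an established idea, used for Pfaffian cubics in \cite{BD} and in general in \cite{Ku}. Pfaffian cubics, however, only form a divisor in $\cM$.

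The proof goes as follows. The cubics $F_g$ and $F_{g^*}$ are orthogonal linear sections of the self-dual cubic
$$X=\{\det A=\det B\}\subset\PP(S\oplus S)=\PP^{11}.$$
The singular locus of $X$ has codimension $6$ in $\PP^{11}$, so a general $\PP^5$ misses it. The singularities nevertheless affect the topology of the sections: their vanishing cycles span a sublattice of index $2$ in the primitive cohomology (Proposition \ref{index}). Brylinski's Radon transform identifies the rational cohomology of orthogonal sections (Proposition \ref{local}), and this identification respects vanishing cycles. To see that it does not respect the full lattices, we make one section nodal while the other stays smooth. Theorem \ref{kod}(ii) is proved by the method of Gritsenko, Hulek and Sankaran \cite{GHS1}.

\subsection{Notation}
We write $U$ for the hyperbolic plane, and take root lattices to be positive definite. A root is a vector of square $2$, and $s_w$ is the reflection in $w$. The lattice $T(F)$ is isometric to
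$$T=U\oplus T_1,\qquad T_1=U\oplus E_8^2\oplus A_2 .$$
We denote by $\cD$ a connected component of its period domain, and by $\Gamma$ the group of isometries of $T$ which preserve $\cD$ and act trivially on $T^*/T=\ZZ/3$. The period map $\cM\to\cD/\Gamma$ is an open immersion, and a Hodge isometry $T(F)\to T(F')$ is induced up to sign by an isomorphism \cite{Vo}, \cite{Ha}. Homology has integer coefficients, and we identify $H_4(F)$ with $H^4(F,\ZZ)$. The hyperplane class is $h$.

\section{The moduli space of $p$-isogenies}\label{secmoduli}
Let $p\neq3$. The quadratic form $x^2/2$ is nondegenerate on $T/pT$. For an isotropic line $\ell\subset T/pT$, let $L_\ell\subset T$ be the inverse image of $\ell^\perp$.

\begin{lemma}\label{lines}
The group $\Gamma$ acts transitively on the isotropic lines. The lattice $L_\ell$ is isometric to $U(p)\oplus T_1$. It has exactly one even overlattice $T_\ell\neq T$ of index $p$, and $T_\ell$ is isometric to $T$.
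\end{lemma}
\begin{proof}
Let $e,f$ be the standard basis of the first copy of $U$. The group $\Gamma$ contains $s_{e+f}$ and, for $x\in T_1$, the transvection
$$y\mapsto y-(x\cdot y)e+(e\cdot y)x-\tfrac12x^2(e\cdot y)e .$$
Let $\alpha e+\beta f+k$ generate $\ell$, with $k\in T_1/pT_1$. If $\alpha=\beta=0$, a transvection makes $\alpha$ nonzero. Applying $s_{e+f}$ if necessary, we may thus assume $\beta\neq0$. Another transvection makes $k=0$, and then $\alpha=0$ by isotropy. This proves transitivity.

For $\ell=\langle f\rangle$ we have $L_\ell=\langle pe,f\rangle\oplus T_1$. The discriminant group of $U(p)$ has two isotropic subgroups of order $p$. They give $T$ and $\langle pe,f/p\rangle\oplus T_1$.
\end{proof}

Let $\phi$ be a $p$-isogeny, and put $T=T(F)$ and $T'=\phi^{-1}T(F')$. The two lattices have the same discriminant, so $L=T\cap T'$ has index $p$ in both. Write $T'=L+\ZZ v/p$ with $v\in T\setminus pT$. Since $T'$ is even, $v$ spans an isotropic line $\ell$ and $L\subset L_\ell$. Hence $L=L_\ell$ and $T'=T_\ell$. By the Torelli theorem, $(F,\ell)$ determines $(F',\pm\phi)$ up to isomorphism. Conversely, if $F$ is general, then for every $\ell$ the Hodge structure on $T_\ell$ lies in the image of the period map.

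We therefore define $\cM(p)$ as the moduli space of pairs $(F,\ell)$. It is finite over $\cM$. By Lemma \ref{lines} it is irreducible and birational to $\cD/\Gamma_0(p)$, where $\Gamma_0(p)\subset\Gamma$ is the stabilizer of an isotropic line.

\section{A self-dual cubic and two divisors in the Grassmannian}
Let $W=S\oplus S$ and $\Phi(A,B)=\det A-\det B$, so that $X=\{\Phi=0\}\subset\PP(W)$. We identify $W$ with its dual by
$$\langle(A,B),(A',B')\rangle=\tr AA'-\tr BB',$$
and write $H_\xi$ for the hyperplane orthogonal to $\xi\in\PP(W)$. The gradient of $\Phi$ is $(\adj A,\adj B)$. Hence the singular locus of $X$ is the irreducible fivefold
$$\Sigma=\{\rk A\leq1,\ \rk B\leq1\}.$$
At a point where both ranks are $1$, taking Schur complements shows that the transversal singularity is a node in six variables. We put $X^0=X\setminus\Sigma$.

The group $G=SL_3\times SL_3$ acts on $W$ by congruence, with finitely many orbits in $X$. These are the open set
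$$O=\{\det A=\det B\neq0\},$$
which contains $o=[I,I]$, and the loci where $A$ and $B$ have given ranks $\leq2$. They form a Whitney stratification. On $O$ the Gauss map is the involution $\gamma[A,B]=[A^{-1},B^{-1}]$, so $X$ is self-dual.

For $V\in\GG=\GG(6,W)$ we put $F_V=X\cap\PP(V)$. If $F_V$ is a smooth fourfold, then $\PP(V)\cap\Sigma=\emptyset$. The set
$$\cU=\{V\in\GG\mid F_V\text{ and }F_{V^\perp}\text{ are smooth fourfolds}\}$$
is open, and it is nonempty by Bertini's theorem. If $V=\{(A,g(A))\}$ is the graph of $g$, then $V^\perp=\{(g^*(B),B)\}$. In this case $F_V\cong F_g$ and $F_{V^\perp}\cong F_{g^*}$.

\begin{lemma}\label{dominant}
The map $\cU\to\cM$, $V\mapsto F_V$, is dominant.
\end{lemma}
\begin{proof}
Let $R=\CC[x_0,\ldots,x_5]$, and let $A,B$ be general symmetric matrices of linear forms in $R$. Let $I_A,I_B$ be their ideals of $2\times2$ minors. The differential of the map $(A,B)\mapsto\det A-\det B\in R_3$ has image $(I_A+I_B)_3$.

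The two ideals define disjoint Veronese surfaces in $\PP^5$. The rings $R/I_A$ and $R/I_B$ are Cohen--Macaulay of dimension $3$, with Hilbert series $(1+3t)/(1-t)^3$. Their supports meet properly, so their higher Tor modules over $R$ vanish. Hence $R/(I_A+I_B)$ has Hilbert series $(1+3t)^2$. It is zero in degree $3$, and the differential is surjective.
\end{proof}

\begin{lemma}\label{tangent}
The hyperplane $H_o=\{\tr A=\tr B\}$ is transverse to all the orbits in $X$, except at $o$. At this point $X\cap H_o$ has a node.
\end{lemma}
\begin{proof}
Suppose that $H_o$ contains the tangent space to the orbit of $[A,B]\in H_o$. Then $\tr(uA)=\tr(uB)=0$ for all traceless $u$. So $A$ and $B$ are scalar, and $[A,B]=o$. Near $o$, the points of $H_o$ are $[I+a,I+b]$ with $a,b$ traceless. The quadratic part of $\Phi$ is $(\tr b^2-\tr a^2)/2$, which is nondegenerate.
\end{proof}

{\bf The divisor $D_{tan}$.} This is the closure of the set of $V$ such that $x\in\PP(V)\subset H_{\gamma(x)}$ for some $x\in O$.

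\begin{lemma}\label{dtan}
$D_{tan}$ is an irreducible divisor, preserved by $V\mapsto V^\perp$. For general $V\in D_{tan}$, the only singularity of $F_V$ is one node.
\end{lemma}
\begin{proof}
The pairs $(x,V)$ form an irreducible variety of dimension $10+25=\dim\GG-1$. By homogeneity we may take $x=o$. A general $\PP^5\subset H_o$ through $o$ misses the fourfold $\Sigma\cap H_o$. By Lemma \ref{tangent} and Bertini's theorem, its intersection with $X$ has a node at $o$ and no other singularity. In particular a general $V$ determines $x$. Finally, taking orthogonals in $x\in\PP(V)\subset H_{\gamma(x)}$ gives $\gamma(x)\in\PP(V^\perp)\subset H_x$, and $\gamma$ is an involution.
\end{proof}

{\bf The divisor $D_{sing}$.} This is the set of $V$ such that $\PP(V)$ meets $\Sigma$.

\begin{lemma}\label{dsing}
For general $V\in D_{sing}$, the only singularity of $F_V$ is one node, and $F_{V^\perp}$ is smooth.
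\end{lemma}
\begin{proof}
We may assume that $\PP(V)$ is a general $\PP^5$ through $s=[E_{11},E_{11}]$. Projecting from $s$, we see that it meets $\Sigma$ only at $s$. The tangent cone of $X$ at $s$ is a quadric of rank $6$, so the first assertion follows from Bertini's theorem.

The space $\PP(V^\perp)$ is a general $\PP^5$ in $H_s\cong\PP^{10}$. It thus suffices to show that the singular locus of $X\cap H_s$ has dimension at most $4$. A singular point either lies on the fourfold $\Sigma\cap H_s$, or satisfies $\adj A=\adj B=cE_{11}$ with $c\neq0$. In the second case the first rows and columns of $A$ and $B$ vanish, and the remaining $2\times2$ blocks have the same determinant. These points lie on a quadric in a $\PP^5$.
\end{proof}

\section{The vanishing lattice}
Fix $V\in\cU$. A meridian of $D_{tan}$ in $\pi_1(\cU,V)$ acts on $T(F_V)$ by the reflection in a vanishing cycle, which is a root. Let $\Delta_V$ be the set of these roots, and let $L_V$ be the lattice they span. As $D_{tan}$ is irreducible and $s_\delta(\delta)=-\delta$, the set $\Delta_V$ is a single orbit of $\pi_1(\cU,V)$.

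\begin{proposition}\label{index}
The lattice $L_V$ has index $2$ in $T(F_V)$.
\end{proposition}

The proof needs two lemmas. The lattices form local systems on $\cU$, so we may assume that $V$ is general.

\begin{lemma}\label{kernel}
The map $H_4(F_V)\to H_4(X^0)$ is surjective with kernel $L_V$.
\end{lemma}
\begin{proof}
Put $F=F_V$. Let $Y$ be the section of $X$ by a general $\PP^6$ containing $\PP(V)$. It is a nodal cubic fivefold with smooth locus $Y^0=Y\cap X^0$. We use the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}: the inclusion of a general linear section of dimension $n$ is $n$-connected. It shows that $H_4(Y^0)=H_4(X^0)$, and that $H_4(F)$ maps onto this group. The elements of $\Delta_V$ lie in the kernel, since they bound thimbles in $X^0$.

For the converse, include $F$ in a general pencil of hyperplane sections of $Y$. Its base locus $Z$ is a smooth cubic threefold. Blowing up $Z$ in $Y^0$ gives a map $\pi:\widetilde Y^0\to\PP^1$. Let $Y_+$ be the inverse image of a disc containing all the singular members and the member $F$.

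Let $c\in H_4(F)$ vanish in $Y^0$. Then $c$ has degree zero, so $c\cap Z=0$ in $H_2(Z)=\ZZ$. Hence $c$ vanishes in $H_4(\widetilde Y^0)=H_4(Y^0)\oplus H_2(Z)$. Since $H_5(\widetilde Y^0,Y_+)\cong H_3(F)=0$, the class $c$ vanishes in $Y_+$.

Each singular member has one node $y$. Let $M_y\simeq S^4$ be its Milnor fiber, and let $N_y$ be the part of $Y^0$ lying in a Milnor ball at $y$ and over a small disc. Excision gives
$$H_5(Y_+,F)=\bigoplus_yH_5(N_y,M_y).$$
Thus $c$ is a sum of classes coming from the kernels of the maps $H_4(M_y)\to H_4(N_y)$. If $Y$ is smooth at $y$, such a class is a multiple of an element of $\Delta_V$. If $y$ is a node of $Y$, there are local coordinates in which
$$Y=\{z_1^2+\cdots+z_6^2=0\},\qquad\pi=z_6 .$$
Taking real and imaginary parts retracts $N_y$ onto the unit tangent bundle of $S^5$, and the sphere in $M_y$ becomes a fiber of this bundle. The bundle has a section, since $5$ is odd, so the class of a fiber has infinite order. These points therefore contribute nothing, and $c\in L_V$.
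\end{proof}

\begin{lemma}\label{six}
The group $H_5(\PP(W)\setminus X)$ has order $6$.
\end{lemma}
\begin{proof}
The hypersurface $\{\det A=1\}\subset S$ is $SL_3/SO_3$. It is simply connected, with $H_2=\pi_1(SO_3)=\ZZ/2$. The Milnor fiber of a sum of homogeneous polynomials in separate variables is homotopy equivalent to the join of their Milnor fibers \cite{Ok}. Hence $M=\{\Phi=1\}$ is $4$-connected, and
$$H_5(M)=\ZZ/2\otimes\ZZ/2=\ZZ/2 .$$
Now $\PP(W)\setminus X$ is the quotient of $M$ by a free action of $\mu_3$. As $H_6(\mu_3)=0$ and $H_5(\mu_3)=\ZZ/3$, the spectral sequence of the covering gives an exact sequence
$$0\to\ZZ/2\to H_5(\PP(W)\setminus X)\to\ZZ/3\to0 .$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{index}]
Put $P^0=\PP(W)\setminus\Sigma$. It has the homology of $\PP(W)$ in degrees $\leq10$. The Gysin sequence of the smooth divisor $X^0\subset P^0$ reads
$$H_6(P^0)\to H_4(X^0)\to H_5(\PP(W)\setminus X)\to H_5(P^0)=0 .$$
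The first group is generated by a $\PP^3\subset\PP(V)$, which maps to the image of $h^2\in H_4(F_V)$. By the two lemmas, $L_V\oplus\ZZ h^2$ has index $6$ in $H_4(F_V)$. On the other hand $T(F_V)\oplus\ZZ h^2$ has index $3$.
\end{proof}

\begin{corollary}\label{irred}
The local system $T(F_V)_\QQ$ on $\cU$ is absolutely irreducible.
\end{corollary}
\begin{proof}
The set $\Delta_V$ spans a nondegenerate space, so a nonzero invariant subspace is not orthogonal to some $\delta\in\Delta_V$. Being stable under $s_\delta$, it contains $\delta$, and hence all of $\Delta_V$.
\end{proof}

\section{The Radon transform of the self-dual cubic}
Our aim in this section is the following result.

\begin{proposition}\label{local}
The local systems $T(F_V)_\QQ$ and $T(F_{V^\perp})_\QQ$ on $\cU$ are isomorphic.
\end{proposition}

Let $\mathcal I=\{(x,\xi)\in\PP(W)^2\mid\langle x,\xi\rangle=0\}$, with projections $p_1,p_2$. The Radon transform of a constructible complex $K$ of $\QQ$-vector spaces is
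$$\cR(K)=Rp_{2*}p_1^*K[10].$$
We use the following theorem of Brylinski (\cite{Br}, see also \cite[Chapter IV]{KW}). If $K$ is perverse, the perverse cohomology sheaves $\cR^i(K)$ are constant for $i\neq0$. Moreover $\cR^0$ induces an autoequivalence of the quotient of the category of perverse sheaves by the constant ones. Combined with the decomposition theorem \cite{BBD}, this gives
\begin{equation}\label{decomp}
\cR(IC_X)=N\oplus C,
\end{equation}
where $N$ is a simple nonconstant perverse sheaf and $C$ is a sum of shifted constant sheaves.

Let $(\xi_t)$ be a small disc transverse to $X$ at $\xi_0=o$, and put $X_t=X\cap H_{\xi_t}$. By Lemma \ref{tangent}, the parameter $t$ is a stratified submersion on the total space of this family, except for one nondegenerate critical point at $o\in X_0$. Let $\delta\in H_9(X_t)$ be the vanishing cycle.

\begin{lemma}\label{zero}
We have $\delta=0$.
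\end{lemma}
\begin{proof}
The linear space $\Lambda=\{[A,A]\}\cong\PP^5$ lies in $X_0$ and contains $o$. Remove from $\Lambda$ a small ball around $o$. By Thom's isotopy lemma, the rest can be transported to a $10$-chain in $X_t$, whose boundary is a $9$-sphere in the boundary of the Milnor fiber.

In coordinates where $t=z_1^2+\cdots+z_{10}^2$, and for $t>0$, the Milnor fiber retracts onto its vanishing sphere by normalizing ${\rm Re}\,z$. The tangent space of $\Lambda$ at $o$ is maximal isotropic, so ${\rm Re}$ maps it isomorphically onto $\RR^{10}$. The boundary of our chain is therefore homologous to $\pm\delta$.
\end{proof}

\begin{lemma}\label{radon}
We have $N\cong IC_X$.
\end{lemma}
\begin{proof}
As $X$ is a hypersurface, $K=\QQ_X[10]$ is perverse, and $IC_X$ is a quotient of $K$. The map $\cR^0(K)\to\cR^0(IC_X)$ has constant cokernel. Hence $N$ is a quotient of $\cR^0(K)$. These sheaves are $G$-equivariant for the dual action, and our disc is transverse to the orbits. So this remains true for their restrictions to the disc, shifted to be perverse.

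Consider the canonical map ${\rm can}:\psi_t\to\varphi_t$ from nearby to vanishing cycles. Vanishing cycles commute with proper direct image. In the family $(X_t)$ they are concentrated at $o$, near which $K=IC_X$. Thus $\varphi_t$ has dimension $1$ for both $\cR^0(K)$ and $N$. For $\cR^0(K)$, the map ${\rm can}$ is the evaluation of $H^9(X_t,\QQ)$ on $\delta$, which is zero by Lemma \ref{zero}. It is then zero for the quotient $N$.

For the intermediate extension of a local system across a smooth divisor, ${\rm can}$ is surjective. So the support of $N$ is not all of $\PP(W)$. This support is irreducible and contains $O$, hence equals $X$. It follows that $N$ is the intermediate extension of a rank one $\QQ$-local system on $O$. But $O=(SL_3/SO_3)^2/\mu_3$ has fundamental group $\ZZ/3$, so this local system is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For $V\in\cU$ let $\mathcal I_V=p_2^{-1}(\PP(V^\perp))$. We compute $H^*(\mathcal I_V,p_1^*IC_X)$ by means of both projections. Note that $IC_X$ restricts to $\QQ_{F_V}[10]$ on $\PP(V)$, since this space misses $\Sigma$. The same holds for $V^\perp$.

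By base change, (\ref{decomp}) and Lemma \ref{radon}, the projection $p_2$ gives a shift of $H^*(F_{V^\perp},\QQ)$, plus shifted copies of $H^*(\PP(V^\perp),\QQ)$.

The projection $p_1:\mathcal I_V\to\PP(W)$ has fiber $\PP^5$ over $\PP(V)$ and $\PP^4$ elsewhere. The powers of the hyperplane class of $\PP(V^\perp)$ yield a distinguished triangle
$$\bigoplus_{i=0}^4IC_X[-2i]\to Rp_{1*}p_1^*IC_X\to\QQ_{F_V}\to .$$

Both computations can be made in families over $\cU$. In each of them, all the terms are constant local systems except for the primitive cohomology of the cubic. By Corollary \ref{irred}, the only nonconstant composition factor is $T(F_{V^\perp})_\QQ$ in the first computation, and $T(F_V)_\QQ$ in the second. So these are isomorphic.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{all}}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the statement for every $V\in\cU$. Let
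$$\phi:T(F_V)_\QQ\to T(F_{V^\perp})_\QQ$$
be an isomorphism of local systems. By Corollary \ref{irred} it is unique up to a scalar. The global sections of a polarized variation of Hodge structure on $\cU$ form a sub-Hodge structure of each fiber, by the theorem of the fixed part. Hence $\phi$ has type $(0,0)$ at every point.

By Lemma \ref{dtan}, a meridian of $D_{tan}$ acts on the two sides by reflections $s_\delta$ and $s_{\delta'}$, with $\delta\in\Delta_V$ and $\delta'\in\Delta_{V^\perp}$. Since $\phi$ intertwines them, we can rescale it so that $\phi(\delta)=\delta'$. The invariant bilinear form is unique up to a scalar, and $\delta^2=\delta'^2$, so $\phi$ is now an isometry. This determines it up to sign. Taking monodromy orbits gives $\phi(\Delta_V)=\Delta_{V^\perp}$, and therefore
$$\phi(L_V)=L_{V^\perp}.$$

In view of Proposition \ref{index}, it remains to show that $\phi(T(F_V))\not\subset T(F_{V^\perp})$. It is enough to check this at one point of $\cU$. Choose an arc $(V_t)$ with $V_t\in\cU$ for $t\neq0$, and with $V_0$ general in $D_{sing}$. By Lemma \ref{dsing}, $F_{V_0}$ has one node. Let $r\in T(F_{V_t})$ be its vanishing cycle. The period of $F_{V_t}$ converges to a point of the period domain orthogonal to $r$ \cite[\S4]{Vo}. Since $F_{V_0^\perp}$ is smooth, $\phi(r)$ specializes to a rational primitive Hodge class of square $2$ on it. But a smooth cubic fourfold has no integral primitive Hodge class of square $2$ \cite[\S4, Proposition 1]{Vo}. So $\phi(r)$ is not integral, and $\phi$ is a $2$-isogeny.

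For very general $V$, the cubic $F_V$ is very general by Lemma \ref{dominant}. The only Hodge self-isometries of $T(F_V)_\QQ$ are then $\pm1$. An isomorphism between $F_V$ and $F_{V^\perp}$ would induce $\pm\phi$, which is not integral.
\end{proof}

\begin{remark}
In this proof $2r\in L_{V_t}$, so $2\phi(r)$ is an integral class of square $8$. The construction thus sends a general $V\in D_{sing}$, for which $F_V$ is nodal, to a special cubic of discriminant $24$ in the sense of \cite{Ha}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{all} and of Theorem \ref{kod}(i)]
Let $\cU'\subset\cU$ be the dense open set of graphs. Theorem \ref{main} lifts the map $\cU'\to\cM$ to a map $\cU'\to\cM(2)$. The variety $\cM(2)$ is irreducible and finite over $\cM$, so the lift is dominant by Lemma \ref{dominant}. As $\cU'$ is rational, $\cM(2)$ is unirational.

The complement of the image of $\cU'$ has dimension at most $19$. It therefore misses the fiber of $\cM(2)$ over a general $F\in\cM$. So every pair $(F,\ell)$ comes from some $g$. We saw in Section \ref{secmoduli} that this pair determines $(F',\pm\phi)$.
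\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
View $T=T(F)$ and $T'=T(F')$ as lattices in the same space. We use induction on the index of $T\cap T'$ in $T'$, which is a power of $2$. If it is $1$, we apply the Torelli theorem. Otherwise choose $v\in T'\setminus T$ with $2v\in T$. The vector $2v$ spans an isotropic line $\ell\subset T/2T$, and $T_\ell=L_\ell+\ZZ v$. This lattice contains both $T\cap T'$ and $v$, so $T_\ell\cap T'$ has smaller index in $T'$. By Theorem \ref{all}, $T_\ell$ is obtained from $T$ by some $\phi_g$. The new cubic is again very general, so we may continue.
\end{proof}

\section{Proof of Theorem \ref{kod}(ii)}
Fix a prime $p\geq5$ and an isotropic line $\ell$, and put $L=L_\ell$ and $\Gamma_0=\Gamma_0(p)$. Let $\Gamma_1$ be the group of isometries of $L$ which preserve $\cD$ and act trivially on $L^*/L$. It is a normal subgroup of finite index in $\Gamma_0$.

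\begin{lemma}\label{ram}
Every ramification divisor of $\cD\to\cD/\Gamma_0$ is of the form $w^\perp$ with $w\in L$, where either $w^2=2$, or $w^2=6$ and $w/3\in T^*$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.1]{GHS1}, such a divisor is $w^\perp$ for a primitive $w\in T$ with $w^2>0$ and $\pm s_w\in\Gamma_0$. Since $s_w$ is integral, $2w/w^2$ lies in $T^*$. As $T^*/T=\ZZ/3$, this leaves the two stated cases. The line $\ell$ is an eigenline of $s_w$ modulo $p$. It is not spanned by $w$, which is not isotropic modulo $p$. So $\ell$ is orthogonal to $w$, that is, $w\in L$.
\end{proof}

\begin{lemma}\label{cusp}
There is a nonzero cusp form $\Psi$ for $\Gamma_1$, of character $\det$ and weight $k\leq19$, which vanishes on all the divisors of Lemma \ref{ram}.
\end{lemma}
\begin{proof}
Let $\mu\in E_6^*$ be a vector of square $4/3$. Its orthogonal in $E_6$ is $D_5\subset\ZZ^5$. The roots of $E_6$ are the $40$ vectors $\pm e_i\pm e_j$, and $32$ vectors whose projections to $\QQ^5$ are $(\pm\frac12,\ldots,\pm\frac12)$, one for each choice of signs. Let $b\in\ZZ^5$ be nonzero and isotropic modulo $p$, and put
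$$K=\{x\in E_6\mid 2b\cdot x\equiv0 \bmod p\}.$$

We claim that $b$ can be chosen so that the number $\rho$ of roots of $K$ satisfies $4\leq\rho\leq14$. If $p\equiv1\bmod4$, take $b=(1,i,0,0,0)$ with $i^2\equiv-1$. Then $\rho=12$. If $p\equiv3\bmod4$, take $b=(x,y,z,0,0)$ with $x^2+y^2+z^2\equiv0$. None of $x,y,z$ vanishes modulo $p$, and $K$ contains the four roots $\pm e_4\pm e_5$. At most one of the congruences $x\equiv\pm y$, $x\equiv\pm z$, $y\equiv\pm z$ holds, since $p\neq2,3$, and it gives two more roots. At most one congruence $x\pm y\pm z\equiv0$ holds, and it gives eight more. This proves the claim.

The discriminant form of $K$ is the sum of those of $E_6$ and $U(p)$, so it is opposite to that of $L$. By \cite{Ni}, $L$ and $K$ are orthogonal complements of each other in an even unimodular lattice $\widetilde L$ of signature $(26,2)$. Let $\Psi$ be the quasi-pullback to $\cD$ of Borcherds' form of weight $12$ for $\widetilde L$. By \cite[\S8]{GHS2}, it is a nonzero modular form for $\Gamma_1$ of character $\det$ and weight $12+\rho/2\leq19$, and it is a cusp form because $\rho>0$. It vanishes on $r^\perp\cap\cD$ for every root $r\in\widetilde L\setminus K$.

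This covers the case $w^2=2$. In the other case $w/3$ generates the $3$-part of $L^*/L$. Since $3\mu\in K$, the vector $\mu$ generates the $3$-part of $K^*/K$. So one of the vectors $w/3\pm\mu$ lies in $\widetilde L$. Its square is $2/3+4/3=2$, and hence $\Psi$ vanishes on $w^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kod}(ii)]
We follow the proof of \cite[Theorem 1.1]{GHS1}. A unipotent isometry of $T$ acts trivially on $T^*/T$, so its negative is not in $\Gamma_0$. Thus $\Gamma_0$ has no irregular cusps in the sense of \cite{Ma2}. Since $\dim\cD\geq9$, the quotient $\cD/\Gamma_0$ has a projective toroidal compactification with canonical singularities and no branch divisor in the boundary (\cite[Theorem 2.1]{GHS1}, \cite[Appendix]{Ma1}).

Let $m=[\Gamma_0:\Gamma_1]$, and let $\Theta$ be the product of the translates of $\Psi$ by a set of coset representatives. It is a modular form for $\Gamma_0$ of weight $km$, with a character of finite order. By Lemma \ref{cusp} it vanishes to order at least $m$ on every ramification divisor. A unipotent element of $\Gamma_0$ acts trivially on the two isotropic lines in the $p$-part of $L^*/L$, and so belongs to $\Gamma_1$. The two groups thus have the same lattices of translations at every cusp. Hence $\Theta$ also vanishes to order at least $m$ on every boundary divisor.

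Let $dZ$ be the standard holomorphic volume element on $\cD$, and let $n$ be sufficiently divisible. For every modular form $\Xi$ for $\Gamma_0$ of weight $(20-k)mn$, the form
$$\Theta^n\,\Xi\,(dZ)^{mn}$$
is $\Gamma_0$-invariant. By the vanishing just established, it descends to a pluricanonical form which is regular along the branch and boundary divisors. It extends to a resolution, as the singularities are canonical. Since $k<20$, the dimension of the space of forms $\Xi$ grows like $n^{20}$. Therefore $\cM(p)$ is of general type.
\end{proof}

\end{document}
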